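\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{On the Optimal Rates of Private Kernel Regression\\ with Unknown Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In differentially private kernel regression, the attainable accuracy depends on the eigenvalue decay rate $\beta$, the source condition $s$ and the order $\alpha$ of the embedding property of the reproducing kernel Hilbert space (RKHS). The existing matching bounds in these three parameters need a true function inside the RKHS and an estimator that knows the distribution of the covariates. We remove both requirements. For every H\"older continuous kernel and every $s>0$, we construct a purely $\eps$-private estimator that knows neither this distribution nor its support, and whose risk is, up to logarithms, at most
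\[
n^{-\frac{s\beta}{s\beta+1}}+(n\eps)^{-\frac{2s}{s+\alpha+1/\beta}}+(n\eps)^{-\frac{s}{\alpha}}.
\]
The exponents cannot be improved, even under $(\eps,\delta)$-privacy with known design. The last term describes a new regime, caused by the peaks of unbounded regression functions.
\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent records with a common law $\rho$ on $\X\times\R$. Write $\mu$ for the law of $x$, called the design, and put $f^*(x)=\E[y\mid x]$. Kernel methods estimate $f^*$ with the help of an RKHS $\HH$, and are judged by the error $\|\hat f-f^*\|_{L^2(\mu)}^2$. When the records are sensitive, the whole function $\hat f$ should be released under differential privacy \citep{dmns}.

Without privacy, the error is governed by the eigenvalue decay rate $\beta$, the source condition $f^*\in[\HH]^s$ and the order $\alpha$ of the embedding property (see Section~\ref{sec:ass}). The rate $n^{-s\beta/(s\beta+1)}$ is optimal whenever $s>\alpha-1/\beta$, and it is attained without knowing $\mu$ \citep{cdv,fs,zll}. The last part of this range, where $f^*$ can be unbounded, is due to \citet{zll}. They used real interpolation to obtain an $L^q$ bound on $f^*$ in place of the missing $L^\infty$ bound, and then truncated $f^*$ at a polynomial level.

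The private theory is less complete. For $f^*\in\HH$, \citet{lpa} proved an $(\eps,\delta)$-private lower bound that depends on the embedding property, and they matched it when $\mu$ is known. Knowing $\mu$ lets one align the privacy noise with the eigenfunctions of the kernel. Otherwise these eigenfunctions are accessible only through the confidential covariates. Misspecification ($s<1$) adds a second difficulty. The noise is normally proportional to the level at which the responses are truncated, and for unbounded $f^*$ this level grows polynomially. To our knowledge, the private minimax rate in terms of $(s,\alpha,\beta)$ has remained open for unknown $\mu$, and for $s<1$ it has remained open even for known $\mu$. This paper determines it up to logarithms, through three contributions.
\begin{itemize}
\item We give a purely $\eps$-private estimator that attains the rate in the abstract for all $s>0$. It uses the kernel and the numbers $s,\alpha,\beta$, and nothing else about $\rho$. We also prove a matching lower bound under $(\eps,\delta)$-privacy with known $\mu$.
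\item We turn the interpolation and truncation argument of \citet{zll} into an iteration. Interpolation splits $f^*$ into a bounded part and a part that is small in $L^2$. We show that the residual of a private fit splits in the same way, with half the bound and almost the same small part. The truncation level can therefore be driven down from a polynomial to a power of $\ln n$.
\item We show how to add noise shaped by the empirical design under pure privacy, and how to find privately a set of inputs on which this noise is uniformly small. The second step is what allows an unknown support, such as an unknown submanifold.
\end{itemize}

Section~\ref{sec:pre} fixes the setting and defines the estimator. Section~\ref{sec:main} states the two bounds, Section~\ref{sec:ex} gives examples and Section~\ref{sec:disc} discusses the results. The proofs are in Section~\ref{sec:proofs}, and the appendix lists the standard inequalities that they use.

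\subsection{Related work}

Early private kernel methods were based on random features \citep{cms} or on adding a Gaussian process \citep{hrw}. \citet{ccv} found the private minimax rates over Besov balls of bounded functions under the uniform design on $[0,1]$, in a more general federated model. \citet{blsm} analyse private gradient descent for Gaussian covariates with a power-law spectrum. The closest work is that of \citet{lpa}. The discovery that the embedding property affects the cost of privacy is theirs, as is the use of Gaussian process features in this problem.

Several of our tools have precedents. Noise shaped by the data appears in posterior sampling \citep{wfs,mac} and in covariance-aware estimation \citep{bgsuz,issp}. Shrinking truncation levels appear in \citet{coinpress}, and repeated fitting of truncated residuals in \citet{tang}. Our mechanism is an exponential mechanism \citep{mt} related to private extensions \citep{bcsz} and to inverse sensitivity \citep{ad}. A distance-penalized envelope of likelihoods was used for pure private query release by \citet{fitz}. We control our envelope with an inequality of \citet{vitale}. The localization step follows the coarse-to-fine pattern of \citet{bless} and \citet{klsu}. The analysis of the random features adapts \citet{hmt}, and the main lower bound is a score attack \citep{cwz}.

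\section{Preliminaries}\label{sec:pre}

\subsection{Basic concepts}

Let $\X\subset\R^d$ be compact, let $k$ be a kernel on $\X$ with RKHS $\HH$, and put $k_x=k(x,\cdot)$. We always assume that, for some $C_k,\gamma>0$,
\begin{equation}\label{eq:holder}
k(x,x)\le1,\qquad \|k_x-k_{x'}\|_\HH\le C_k|x-x'|^\gamma\qquad(x,x'\in\X).
\end{equation}
The support of $\mu$ may be a proper subset of $\X$. We write $L^2=L^2(\mu)$, and $\|\cdot\|_\infty$ is the supremum over all of $\X$. For a sample, $\langle g,h\rangle_n=\frac1n\sum_i g(x_i)h(x_i)$, with norm $\|\cdot\|_n$. The same notation is used for vectors in $\R^n$. Truncation is denoted by $[u]_t=\max(-t,\min(u,t))$.

Let $T=\int k_x\otimes k_x\,d\mu(x)$, with positive eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $e_i\in\HH$ that are orthonormal in $L^2$. The functions $\lambda_i^{1/2}e_i$ form an orthonormal basis of $(\ker T)^\perp$. The space $\ker T$ consists of the functions in $\HH$ that vanish $\mu$-a.e., and we call its kernel $k_0$. The interpolation space $[\HH]^s$ consists of all $f=\sum_if_ie_i\in L^2$ with $\|f\|_{[\HH]^s}^2=\sum_i\lambda_i^{-s}f_i^2<\infty$. For $\nu\ge1$, the leverage function is
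\begin{equation}\label{eq:lev}
\N_\nu(x)=\sup_{0\ne g\in\HH}\frac{g(x)^2}{\|g\|_{L^2}^2+\nu^{-1}\|g\|_\HH^2}
=\sum_i\frac{\lambda_ie_i(x)^2}{\lambda_i+\nu^{-1}}+\nu k_0(x,x).
\end{equation}
Equivalently, $\N_\nu(x)=\|(T+\nu^{-1})^{-1/2}k_x\|_\HH^2$.

\subsection{Private algorithms}\label{sec:alg}

\begin{definition}[Differential privacy]
A randomized algorithm $M$ is $(\eps,\delta)$-private if $P(M(Z)\in E)\le e^\eps P(M(Z')\in E)+\delta$ for all measurable $E$ and all data sets $Z,Z'$ that differ in one record. It is (purely) $\eps$-private if this holds with $\delta=0$.
\end{definition}
Both $x_i$ and $y_i$ are protected. Privacy is preserved by post-processing, and the parameters $\eps$ add under adaptive composition \citep{dr}.

Given $s>0$, $\beta>1$, $\alpha\in[1/\beta,1]$ and $\eps\in(0,1]$, put
\[
\ell=\ln n,\qquad N=\frac{n\eps}{\ell^8},\qquad
m=\Big\lfloor\min\Big\{n^{\frac1{s\beta+1}},\,N^{\frac2{s\beta+\alpha\beta+1}},\,N^{\frac1{\alpha\beta}}\Big\}\Big\rfloor,\qquad \nu=m^\beta.
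\]
By \eqref{eq:holder}, we can fix a finite set $\G\subset\X$ and a Borel rounding map $x\mapsto\bar x\in\G$, equal to the identity on $\G$, such that
\[
\|k_x-k_{\bar x}\|_\HH\le\varrho:=n^{-3}\nu^{-1/2},\qquad \ln|\G|\le C\ell.
\]
For $S\subset\G$, let $g^S(x)=g(\bar x)\one\{\bar x\in S\}$. The space $\HH(S)=\{g^S:g\in\HH\}$ carries the Hilbert norm $\|h\|_S=\min\{\|g\|_\HH:g^S=h\}$. The minimizer lies in the span of $\{k_x:x\in S\}$.

A \emph{model} is a pair $(V,\Omega)$, where $V$ is a linear space of functions of $\bar x$ and $\Omega$ is a positive semidefinite quadratic form on $V$. Thus $\dim V\le|\G|$. Densities on $V$ refer to Lebesgue measure.

\begin{definition}[Envelope mechanism]\label{def:env}
Fix a model, numbers $t,W>0$, $K\ge1$, $\eps_0\in(0,1]$, and put $\omega=32KtW/(n\eps_0)$. For $U=((x_i,u_i))_{i\le n}\in(\G\times[-Kt,Kt])^n$, let $\|g\|_U^2=\frac1n\sum_ig(x_i)^2+\Omega(g)$, and let $\mathcal M(U)$ be the set of minimizers of
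\[
\frac1n\sum_i(u_i-h(x_i))^2+\Omega(h)\qquad\text{over }\{h\in V:\|h\|_\infty\le t\}.
\]
The mechanism returns $f\in V$ with density proportional to
\[
q_U(f)=\sup\Big\{\exp\Big(-\frac{\eps_0}2d_H(U,U')-\frac{\|f-h\|_{U'}^2}{2\omega^2}\Big):\ h\in\mathcal M(U'),\ \|f-h\|_\infty\le2\omega W\Big\}.
\]
Here $U'$ ranges over $(\G\times[-Kt,Kt])^n$, $d_H$ is the Hamming distance and $\sup\emptyset=0$.
\end{definition}

The pairs $(U',h)$ with $h\in\mathcal M(U')$ form a compact set, so $q_U(f)$ is upper semicontinuous in $(U,f)$. It is also bounded, compactly supported and positive on a ball, so the mechanism is well defined. Changing one record changes $q_U$ and its integral by factors of at most $e^{\eps_0/2}$. Hence the mechanism is $\eps_0$-private.

Our estimator uses two independent samples of size $n$. Halving a given sample affects only the constants in the rates.

\begin{definition}[The estimator]\label{def:est}\

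\emph{Step 1 (localization, first sample).} Let $S_0=\G$, $\nu_j=\min(2^j,\nu)$ and $\kappa_j=\ell^2\nu_j^\alpha$. For $j=1,\dots,\lceil\log_2\nu\rceil$, draw $\lceil\ell^2\rceil$ independent functions from $\HH(S_{j-1})$ with density proportional to
\begin{equation}\label{eq:loc}
\exp\Big(-\tfrac12\|h\|_n^2-\tfrac12\nu_j^{-1}\|h\|_{S_{j-1}}^2\Big)\,\one\{\|h\|_\infty\le\ell\sqrt{\kappa_j}\}.
\end{equation}
Let $S_j$ consist of the $x\in S_{j-1}$ at which all these draws satisfy $|h(x)|\le\sqrt{\kappa_j}/4$. Call the last set $S$.

\emph{Step 2 (model, no data).} If $s\le1$, draw $Z_1,\dots,Z_{4m}$ independently from the centred Gaussian law on $\R^\G$ with covariance $k$, and set $V=\operatorname{span}\{Z_j^S\}$, $\Omega=0$ and $J=\lceil\ell\rceil$. If $s>1$, set $V=\HH(S)$, $\Omega=\nu^{-1}\|\cdot\|_S^2$ and $J=\lceil s/2\rceil$.

\emph{Step 3 (iterated truncation, second sample).} Put
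\[
\tau=\ell^2\max(1,\nu^{\frac{\alpha-s}2}),\quad t_j=\max(2^{1-j}\tau,\ell^2),\quad W=\ell^2\nu^{\frac\alpha2},\quad K=J+2,\quad\eps_0=\eps/J.
\]
Let $\tilde y_i=[y_i]_{2\tau}$ and $\hat f_0=0$. For $j=1,\dots,J$, run the envelope mechanism with $t=t_j$ on the records $(\bar x_i,[\tilde y_i-\hat f_{j-1}(x_i)]_{Kt_j})$, and add its output to $\hat f_{j-1}$ to get $\hat f_j$. Return $\hat f=\hat f_J$.
\end{definition}

\section{Main results}\label{sec:main}

\subsection{Assumptions}\label{sec:ass}

\begin{assumption}[Eigenvalue decay]\label{a1}
There are $\beta>1$ and $c_1,c_2>0$ with $c_1i^{-\beta}\le\lambda_i\le c_2i^{-\beta}$ for all $i\ge1$.
\end{assumption}
Comparison with an integral gives $\int\N_\nu\,d\mu=\sum_i\lambda_i/(\lambda_i+\nu^{-1})\asymp\nu^{1/\beta}$.

\begin{assumption}[Embedding property]\label{a2}
There are $\alpha\in[1/\beta,1]$ and $A>0$ such that, for every $\nu\ge1$, we have $\N_\nu(x)\le A\nu^\alpha$ for $\mu$-a.e.\ $x$.
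\end{assumption}
This always holds with $\alpha=1$. Since $\lambda/(\lambda+\nu^{-1})\le(\lambda\nu)^\alpha$, it follows from a bound on $\sum_i\lambda_i^\alpha e_i^2$, that is, from $[\HH]^\alpha\hookrightarrow L^\infty(\mu)$ \citep[Theorem 9]{fs}. So it holds for every $\alpha\le1$ above the embedding index $\alpha_0$ of \citet{zll}.

\begin{assumption}[Source condition]\label{a3}
There are $s,R>0$ with $f^*\in[\HH]^s$ and $\|f^*\|_{[\HH]^s}\le R$.
\end{assumption}

\begin{assumption}[Noise]\label{a4}
There are $\sigma,L>0$ such that $\xi=y-f^*(x)$ satisfies $\E(|\xi|^p\mid x)\le\frac12p!\,\sigma^2L^{p-2}$ almost surely for all integers $p\ge2$.
\end{assumption}

\subsection{Convergence results}

Both results are expressed through
\begin{equation}\label{eq:rate}
\psi_\alpha(n,\eps)=n^{-\frac{s\beta}{s\beta+1}}+(n\eps)^{-\frac{2s}{s+\alpha+1/\beta}}+(n\eps)^{-\frac s\alpha}.
\end{equation}

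\begin{theorem}[Upper bound]\label{thm:upper}
Let Assumptions~\ref{a1}--\ref{a4} hold, and put $a_0=8+5(s\beta+\alpha\beta+1)$. There are $n_0$ and $C$ such that, for $n\ge n_0$ and $(\ln n)^{a_0}/n\le\eps\le1$, the estimator of Definition~\ref{def:est} is $\eps$-private and
\[
\E\|\hat f-f^*\|_{L^2}^2\le C\,\psi_\alpha\big(n,\eps/\ln^8n\big).
\]
For $\eta\in[n^{-3},1)$, with probability at least $1-\eta$, the error $\|\hat f-f^*\|_{L^2}^2$ is at most $\ln^2(2/\eta)$ times the right-hand side. The constants depend only on $\X$, $C_k$, $\gamma$ and the parameters in the assumptions.
\end{theorem}
The privacy guarantee holds for all data sets, whether or not the assumptions are true. The first term of the rate carries no logarithm.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $s>0$, $\beta>1$, $1/n\le\eps\le1$ and $0\le\delta\le1/n$. For a pair $(k,\mu)$, let
\[
\mathcal R^*=\inf_{\hat f}\sup_\rho\E\|\hat f-f^*\|_{L^2}^2.
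\]
The infimum is over $(\eps,\delta)$-private estimators based on $n$ records, which may depend on $\mu$. The supremum is over laws with design $\mu$ that satisfy Assumptions~\ref{a3} and~\ref{a4}.
\begin{itemize}
\item[(i)] Every pair satisfying Assumption~\ref{a1} has $\mathcal R^*\ge c\,\psi_{1/\beta}(n,\eps)$.
\item[(ii)] For every $\alpha\in(1/\beta,1)$, there is a pair satisfying \eqref{eq:holder} and Assumptions~\ref{a1} and~\ref{a2} with $\mathcal R^*\ge c\,\psi_\alpha(n,\eps)$.
\end{itemize}
The constant $c>0$ and the pair in (ii) do not depend on $n$, $\eps$ or $\delta$.
\end{theorem}

\begin{remark}[Optimality]
Up to logarithms, $\psi_\alpha$ is the minimax rate under these assumptions. It is the same for known and unknown design, and for pure and approximate privacy. For $\alpha=1/\beta$, the bounds match for each individual kernel. For $1/\beta<\alpha<1$, they match in the worst case over kernels. Letting $\alpha\uparrow1$ in (ii) shows that the exponents at $\alpha=1$ cannot be improved either. When $n\eps<(\ln n)^{a_0}$, the zero estimator is already within a power of $\ln n$ of the lower bound.
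\end{remark}

\section{Examples: RKHS with $\alpha=1/\beta$}\label{sec:ex}

In each example the minimax rate is $n^{-s\beta/(s\beta+1)}+(n\eps)^{-2s\beta/(s\beta+2)}$, up to logarithms, for all $s>0$.

\subsection{Bounded eigenfunctions and invariant kernels}
Let \eqref{eq:holder} and Assumption~\ref{a1} hold. If the $e_i$ are uniformly bounded, \eqref{eq:lev} gives $\alpha=1/\beta$. For a dot-product kernel on a sphere or a shift-invariant kernel on a torus, $\N_\nu$ is constant under the uniform design, so again $\alpha=1/\beta$. An unknown density bounded above and below changes $\lambda_i$ and $\N_\nu$ only by bounded factors.

\subsection{Sobolev RKHS}
Let $\HH=H^r(\X)$ with $r>d/2$ on a smooth domain, and let $\mu$ have a density bounded above and below. Then $\beta=2r/d$ and $[\HH]^{u/r}=H^u(\X)$ for $0<u\le r$ \citep{fs}. The Gagliardo--Nirenberg inequality $\|g\|_\infty\le C\|g\|_{L^2}^{1-1/\beta}\|g\|_{\HH}^{1/\beta}$ gives $\alpha=1/\beta$. The rate for $f^*\in H^u$ is
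\begin{equation}\label{eq:sob}
n^{-\frac{2u}{2u+d}}+(n\eps)^{-\frac{2u}{u+d}}.
\end{equation}
This includes $u\le d/2$, where $f^*$ can be unbounded.

\subsection{Designs on an unknown manifold}
Keep the same kernel, and let $\mu$ have a density bounded above and below on an unknown smooth closed submanifold $M$ of known dimension $d_0$. The restriction of $\HH$ to $M$ is $H^{r_0}(M)$ with $r_0=r-(d-d_0)/2$ \citep{fw}. The same argument on $M$ gives \eqref{eq:sob} with $d_0$ in place of $d$, for $f^*\in H^u(M)$ and $0<u\le r_0$.

\section{Discussion}\label{sec:disc}

\subsection{Comparison with related results}
For $s\ge1$, lower bounds that depend on the embedding property are due to \citet{lpa}, and we claim no novelty for that part of Theorem~\ref{thm:lower}. In this range, our contribution is to attain the rate without knowing $\mu$ and with $\delta=0$. For known design and $\delta>0$, the rate \eqref{eq:sob} appears in \citet{ccv} when $d=1$ and $u>1$, and in \citet{lpa} when $u>d/2$.

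For $s<\alpha$, the interpolation argument of \citet{zll} can be read as a splitting
\begin{equation}\label{eq:split}
f^*=v+b,\qquad\|v\|_{L^\infty(\mu)}\le C\nu^{\frac{\alpha-s}2},\qquad\|b\|_{L^2}\le C\nu^{-\frac s2},
\end{equation}
valid for every $\nu\ge1$. This says that $f^*$ lies in weak $L^q$ with $q=2\alpha/(\alpha-s)$, and it explains the level $\tau$. If we truncated only once, our bound on the privacy noise would be of order $\tau^2m\nu^\alpha/(n\eps)^2$, which leads to the slower rate $(n\eps)^{-2s/(2\alpha+1/\beta)}$. The iteration removes the factor $\tau^2$.

The last term of \eqref{eq:rate} equals $(n\eps)^{-(1-2/q)}$. It is the energy that such a function can place on a set of mass $1/(n\eps)$, which no private method can detect reliably. It exceeds the second term exactly when $s<\alpha-1/\beta$, so the threshold of \citet{zll} is also a phase transition of the private minimax rate. For $s>\alpha-1/\beta$, the nonprivate rate survives as long as $\eps\ge n^{-\frac12(1-\frac{\alpha}{s+1/\beta})}\ln^8n$.

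\subsection{Other discussions}
The result concerns statistical accuracy, and we do not claim that the envelope mechanism runs in polynomial time. We have not optimized the logarithms, and we do not address adaptation to unknown $s,\alpha,\beta$. For $\alpha>1/\beta$, a particular kernel may admit a faster rate than the worst case \eqref{eq:rate}.

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:bounds}--\ref{sec:up} we work under the hypotheses of Theorem~\ref{thm:upper} and enlarge $n_0$ when needed. The symbols $\lesssim$ and $\asymp$ hide constants with the dependence stated there. ``With high probability'' (w.h.p.) means with probability at least $1-Cn^{-5}$. The labels (A1)--(A7) refer to the appendix.

\subsection{Some bounds}\label{sec:bounds}

The choice of $m$ and the condition $n\eps\ge\ell^{a_0}$ give
\begin{equation}\label{eq:par}
m\ge\ell^5,\qquad \frac mn\le\nu^{-s},\qquad \nu^\alpha\le\frac{n\eps}{\ell^8},\qquad \frac{m\nu^\alpha}{N^2}\le\nu^{-s},\qquad \nu^{-s}\lesssim\psi_\alpha(n,\eps/\ell^8).
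\end{equation}
Let $\G_\mu$ be the set of points of $\G$ that $\bar x$ hits with positive probability. For $g\in\HH$ and $1\le\nu'\le\nu$, we have
\begin{equation}\label{eq:round}
|g(x)-g(\bar x)|\le\varrho\|g\|_\HH,\qquad\big|\N_{\nu'}(x)^{1/2}-\N_{\nu'}(\bar x)^{1/2}\big|\le\varrho\nu^{1/2}\le1.
\end{equation}
In particular, $\N_{\nu'}\lesssim(\nu')^\alpha$ on $\G_\mu$. For a model $(V,\Omega)$, write
\[
\|g\|_\mu^2=\|g\|_{L^2}^2+\Omega(g),\quad\|g\|_X^2=\|g\|_n^2+\Omega(g),\quad\N_V(x)=\sup_{0\ne g\in V}\frac{g(x)^2}{\|g\|_\mu^2}.
\]
We also put $\|g\|_+^2=\|g\|_n^2+\|g\|_{L^2}^2$. The model is \emph{regular} if $\|\cdot\|_\mu$ is a norm on $V$, $\N_V\lesssim\ell^2\nu^\alpha$ holds $\mu$-a.e., and $\int\N_V\,d\mu\lesssim m$.

\begin{lemma}\label{lem:rkhs}
If $\G_\mu\subset S\subset\G$, the model $(\HH(S),\nu^{-1}\|\cdot\|_S^2)$ is regular, and $\N_V(x)\le2\N_\nu(\bar x)\one\{\bar x\in S\}$.
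\end{lemma}
\begin{proof}
Let $h=g^S$ with $\|g\|_\HH=\|h\|_S$. By \eqref{eq:round}, $\|g-h\|_{L^2}\le\varrho\|g\|_\HH$, so $\|g\|_{L^2}^2+\nu^{-1}\|g\|_\HH^2\le2\|h\|_\mu^2$. This gives the pointwise bound. Regularity follows from \eqref{eq:round}, Assumption~\ref{a2} and $\int\N_\nu\,d\mu\lesssim m$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $(V,\Omega)$ be a fixed regular model.
\begin{itemize}
\item[(i)] W.h.p., $\frac12\|g\|_\mu^2\le\|g\|_X^2\le\frac32\|g\|_\mu^2$ for all $g\in V$, and $\frac1n\sum_i\N_V(x_i)\lesssim m$.
\item[(ii)] For a fixed $\varphi$ with $\|\varphi\|_\infty\le R$, let
\[
\Xi(\varphi)=\sup_{g\in V,\ \|g\|_\mu\le1}\big|\langle\xi+\varphi,g\rangle_n-\langle\varphi,g\rangle_{L^2}\big|.
\]
For every $\eta\in(0,1)$, $\Xi(\varphi)\lesssim\ln(2/\eta)\,\nu^{-s/2}$ with probability at least $1-\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
In a $\|\cdot\|_\mu$-orthonormal basis, the forms $g\mapsto g(x_i)^2+\Omega(g)$ are i.i.d.\ positive semidefinite matrices with mean $I$ and norm at most $1+\N_V(x_i)\lesssim n/\ell^6$. Since $\ln\dim V\lesssim\ell$, part (i) follows from (A5) and (A6).

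Let $\phi_x\in V$ represent evaluation at $x$ for $\|\cdot\|_\mu$, so that $\|\phi_x\|_\mu^2=\N_V(x)\le n$ a.e. The vector $Y=(\xi+\varphi(x))\phi_x$ satisfies $\E\|Y\|_\mu^p\le\frac12p!\,Cm\,(C\sqrt n)^{p-2}$ for $p\ge2$. Also $\Xi(\varphi)=\|\frac1n\sum_iY_i-\E Y\|_\mu$. By (A7), this is $\lesssim\ln(2/\eta)\sqrt{m/n}$, and \eqref{eq:par} gives (ii).
\end{proof}

\subsection{Localization}

Call $S\subset\G$ \emph{admissible} if $\G_\mu\subset S$ and $\N_{\nu'}(x)\lesssim\ell^2(\nu')^\alpha$ for all $x\in S$ and $1\le\nu'\le\nu$.

\begin{lemma}\label{lem:loc}
Step 1 is $\eps$-private, and w.h.p.\ its output is admissible.
\end{lemma}
\begin{proof}
On the support of \eqref{eq:loc}, replacing a record changes the exponent by at most $\ell^2\kappa_j/(2n)$. So each draw is $(\ell^2\kappa_j/n)$-private. The total is $\lesssim\ell^6\nu^\alpha/n\le\eps/\ell^2$, hence at most $\eps$.

For $x\in\G$, define
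\[
\widehat\N_j(x)=\sup_{0\ne g\in\HH}\frac{g(x)^2}{\|g^\G\|_n^2+\nu_j^{-1}\|g\|_\HH^2}.
\]
Apply Lemma~\ref{lem:conc}(i) to $\HH(\G)$, and add the nonnegative number $\nu_j^{-1}\|g\|_\HH^2-\nu^{-1}\|g^\G\|_\G^2$ to both forms. With \eqref{eq:round}, this shows that w.h.p.\ $\widehat\N_j\asymp\N_{\nu_j}$ on $\G$ for all $j$. Fix such a sample, with all $\bar x_i\in\G_\mu$.

We show by induction that $\G_\mu\subset S_j$ and $\widehat\N_j\le\kappa_j$ on $S_j$. For $j=0$ this holds because $\widehat\N_0\le1$. Assume it for $j-1$. Without the indicator, \eqref{eq:loc} is a centred Gaussian law whose variance at $x\in S_{j-1}$ is $\widehat\N_j(x)\le2\widehat\N_{j-1}(x)\le2\kappa_j$. Under this law the indicator vanishes with probability at most $2|\G|e^{-\ell^2/4}\le1/2$. So the density of a draw is at most twice the Gaussian density.

If $x\in\G_\mu$, then $\widehat\N_j(x)\lesssim\kappa_j/\ell^2$, and a given draw removes $x$ with probability at most $4e^{-c\ell^2}$. If $\widehat\N_j(x)>\kappa_j$, then $x$ survives a given draw with probability at most $1/\sqrt{2\pi}<1/2$, and it survives all draws with probability at most $2^{-\ell^2}$. A union bound over points, draws and levels shows that w.h.p.\ every induction step succeeds. Finally, each $\nu'\in[1,\nu]$ satisfies $\nu'\le\nu_j\le2\nu'$ for some $j$, and then $\N_{\nu'}\le\N_{\nu_j}\lesssim\kappa_j$ on $S$.
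\end{proof}

\subsection{Splitting the true function}

The next lemma realizes the splitting \eqref{eq:split} inside the random space $V$.

\begin{lemma}\label{lem:split}
Let $s\le1$ and let $S$ be admissible. W.h.p., the model of Step 2 is regular, $\N_V\lesssim\ell^2\nu^\alpha$ on all of $\X$, and there is $v\in V$ with
\[
\|v\|_\infty\le\tau,\qquad\|f^*-v\|_{L^2}^2\lesssim\nu^{-s}.
\]
\end{lemma}
\begin{proof}
For $x\in S$ and $p\le m$, admissibility, \eqref{eq:lev} and Assumption~\ref{a1} give
\begin{equation}\label{eq:headtail}
\sum_{i\le p}e_i(x)^2\lesssim\N_{p^\beta}(x)\lesssim\ell^2p^{\alpha\beta},\qquad
k(x,x)-\sum_{i\le m}\lambda_ie_i(x)^2\lesssim\frac{\N_\nu(x)}\nu\lesssim\ell^2\nu^{\alpha-1}.
\end{equation}
Realize the features as $Z_j=\sum_i\lambda_i^{1/2}\Gamma_{ij}e_i+Z_j^0$, where the $\Gamma_{ij}$ are independent standard normal variables and $Z_j^0$ is an independent Gaussian series in an orthonormal basis of $\ker T$. The series converge almost surely on $\G$ and in $L^2$, and $Z_j^0=0$ in $L^2$.

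Let $Z_j^>$ be $Z_j$ minus its terms with $i\le m$. For $c\in\R^{4m}$, write $g_c=\sum_jc_jZ_j=g_c^\le+g_c^>$ accordingly. Let $\Gamma_p$ consist of the first $p$ rows of $\Gamma$. W.h.p., the following hold.
\begin{itemize}
\item[(a)] All singular values of $\Gamma_m$ and $\Gamma_{16m}$ are at least $\sqrt m/2$, by (A3).
\item[(b)] $\sum_jZ_j^>(x)^2\lesssim m\ell^2\nu^{\alpha-1}$ for all $x\in S$, by \eqref{eq:headtail}, (A4) with $u=m$, and a union bound.
\item[(c)] $\sum_j\|Z_j-Z_j^S\|_{L^2}^2\le4m/(n\nu)$, by Markov's inequality, because $\E\|Z_j-Z_j^S\|_{L^2}^2=\int\|k_x-k_{\bar x}\|_\HH^2d\mu\le\varrho^2$.
\end{itemize}
By (a), $\|g_c\|_{L^2}^2\ge\lambda_{16m}m|c|^2/4\gtrsim m|c|^2/\nu$. Then (c) gives $\|g_c^S\|_{L^2}\ge\frac12\|g_c\|_{L^2}$. For $x\in S$, Cauchy--Schwarz, \eqref{eq:headtail} and (b) give
\[
g_c(x)^2\lesssim\ell^2\nu^\alpha\|g_c\|_{L^2}^2+m|c|^2\ell^2\nu^{\alpha-1}\lesssim\ell^2\nu^\alpha\|g_c^S\|_{L^2}^2.
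\]
This bounds $\N_V$. Since $\int\N_V\,d\mu=\dim V=4m$, the model is regular.

Write $f^*=\sum_if_ie_i$, and let $c$ be the least-norm solution of $\Gamma_mc=(\lambda_i^{-1/2}f_i)_{i\le m}$. Then $g_c^\le=\sum_{i\le m}f_ie_i$, and (a) gives $m|c|^2\le4R^2\lambda_m^{s-1}\lesssim\nu^{1-s}$. Given $\Gamma_m$, the variable $\|g_c^>\|_{L^2}^2$ has the law of $|c|^2\sum_{i>m}\lambda_i\zeta_i^2$ with independent standard normal $\zeta_i$. By (A4), it is w.h.p.\ $\lesssim m|c|^2/\nu\lesssim\nu^{-s}$.

Take $v=g_c^S$. The last bound, (c) and $\sum_{i>m}f_i^2\lesssim\nu^{-s}$ give $\|f^*-v\|_{L^2}^2\lesssim\nu^{-s}$. For $x\in S$, summing \eqref{eq:headtail} over dyadic blocks yields
\[
g_c^\le(x)^2\le R^2\sum_{i\le m}\lambda_i^se_i(x)^2\lesssim\ell^3\max(1,\nu^{\alpha-s}),
\]
and (b) yields $g_c^>(x)^2\lesssim\ell^2\nu^{\alpha-s}$. Hence $\|v\|_\infty^2\lesssim\tau^2/\ell$, which is at most $\tau^2$ for large $n$.
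\end{proof}

\subsection{Accuracy of the envelope mechanism}

\begin{theorem}\label{thm:env}
In Definition~\ref{def:env}, fix $U$ such that $\|\cdot\|_U$ is a norm, so that $\mathcal M(U)$ is a single point $h_U$. Let $G$ be the standard Gaussian vector of $(V,\|\cdot\|_U)$. Suppose that
\[
\|g\|_+^2\le3\|g\|_U^2\ \ (g\in V),\qquad\E\|G\|_\infty\le W,\qquad\E\|G\|_+^2\le D,\qquad1\le W^2\le n\eps_0/16.
\]
Then, with probability at least $1-2n^{-5}$, the output is $h_U+z$ with
\[
\|z\|_\infty\le14\,\ell\,\omega W,\qquad\|z\|_+^2\lesssim\omega^2(D+\ell^2).
\]
\end{theorem}
\begin{proof}
\textbf{Step 1: fits of nearby data sets.} Let $\Pi$ be the $\|\cdot\|_U$-projection onto $\{h\in V:\|h\|_\infty\le t\}$. Define $\tilde h\in V$ by $\langle\tilde h,g\rangle_U=\langle u,g\rangle_n$ for $g\in V$, so that $h_U=\Pi\tilde h$. Put $\Delta=4Kt/n$, so that $\Delta W/\omega=\eps_0/8$, and let
\[
B=\{v\in V:\langle v,g\rangle_U\le\|g\|_\infty\text{ for all }g\in V\},\qquad H_r=\Pi(\tilde h+r\Delta B).
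\]
Suppose that $d_H(U,U')=r$ and $h\in\mathcal M(U')$. The first-order condition for $h$ says that $\langle h-\tilde h,g-h\rangle_U+\Lambda(g-h)\ge0$ for all feasible $g$, where
\[
\Lambda(g)=\frac1n\sum_i\Big[(h(x_i')-u_i')g(x_i')-(h(x_i)-u_i)g(x_i)\Big].
\]
At most $r$ summands are nonzero, so $|\Lambda(g)|\le2r(K+1)t\|g\|_\infty/n\le r\Delta\|g\|_\infty$. Thus $\Lambda=\langle v,\cdot\rangle_U$ for some $v\in r\Delta B$, and the first-order condition says that $h=\Pi(\tilde h-v)\in H_r$. Since $\Pi$ is a contraction, (A1) bounds the Gaussian width:
\begin{equation}\label{eq:width}
w(H_r)\le r\Delta\,\E\|G\|_\infty\le\omega r\eps_0/8.
\end{equation}

The variance of $G(x)$ is $\sup_gg(x)^2/\|g\|_U^2$, and $\E|G(x)|\le W$. Hence $\|g\|_\infty\le2W\|g\|_U$ on $V$. For $v\in B$ we get $\|v\|_U^2\le\|v\|_\infty\le2W\|v\|_U$, so $\|v\|_U\le2W$. With $r_0=24\ell/\eps_0$, every $h\in H_{r_0}$ therefore satisfies
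\begin{equation}\label{eq:shift}
\|h-h_U\|_U\le2r_0\Delta W=6\ell\omega,\qquad\|h-h_U\|_\infty\le12\ell\omega W.
\end{equation}

\textbf{Step 2: the mass of the envelope.} Normalize Lebesgue measure so that $\int e^{-\|f\|_U^2/(2\omega^2)}df=1$. Taking $U'=U$ and using Markov's inequality gives $\int q_U\ge P(\|G\|_\infty\le2W)\ge1/2$.

If $d_H(U,U')=r$ and $\|f-h\|_\infty\le2\omega W$, then
\[
\frac{\|f-h\|_U^2-\|f-h\|_{U'}^2}{2\omega^2}\le\frac{2rW^2}n\le\frac{r\eps_0}8.
\]
Consequently $q_U\le\sum_{r=0}^nq_r$, where
\[
q_r(f)=e^{-3r\eps_0/8}\sup\big\{e^{-\|f-h\|_U^2/(2\omega^2)}:h\in H_r,\ \|f-h\|_\infty\le2\omega W\big\}.
\]
By (A2) and \eqref{eq:width}, $\int q_r\le e^{-r\eps_0/4}$.

\textbf{Step 3: where the mass lies.} Let $F$ be the set of $f$ for which some $h\in H_{r_0}$ satisfies
\[
\|f-h\|_\infty\le2\omega W,\qquad\|f-h\|_+^2\le2\omega^2(D+36\ell).
\]
By \eqref{eq:shift}, every $f\in F$ has the form claimed in the theorem.

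Put $\|g\|_*^2=\|g\|_U^2-\frac16\|g\|_+^2$. Relative to $\|\cdot\|_U^2$, the form $\frac16\|\cdot\|_+^2$ has eigenvalues in $[0,\frac12]$ and trace at most $D/6$. Since $(1-x)^{-1/2}\le e^x$ on $[0,\frac12]$, we have $\int e^{-\|f\|_*^2/(2\omega^2)}df\le e^{D/6}$. For $r\le r_0$ we have $H_r\subset H_{r_0}$, so for $f\notin F$,
\[
q_r(f)\le e^{-3r\eps_0/8}\,e^{-D/6}\,n^{-6}\sup_{h\in H_r}e^{-\|f-h\|_*^2/(2\omega^2)}.
\]
By (A1), the bound \eqref{eq:width} also holds in the smaller norm $\|\cdot\|_*$. So (A2) gives $\int_{F^c}q_r\le n^{-6}e^{-r\eps_0/4}$ for $r\le r_0$. Finally, $\sum_{r\ge0}e^{-r\eps_0/4}\le5/\eps_0$ and $\eps_0\ge16/n$, so
\[
P(F^c)\le2\Big(n^{-6}\sum_{r\le r_0}e^{-r\eps_0/4}+\sum_{r>r_0}e^{-r\eps_0/4}\Big)\le\frac{20}{n^6\eps_0}\le2n^{-5}.\qedhere
\]
\end{proof}

\subsection{Upper bound}\label{sec:up}

The following deterministic lemma shows that a splitting into a bounded part and a small part survives a truncated fit.

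\begin{lemma}\label{lem:iter}
Let $w=v+b+\xi\in\R^n$, where $v\in V$, $\|v\|_\infty\le t$ and $\max_i|\xi_i|\le t$. Let $u_i=[w_i]_{(J+2)t}$, and let $h$ minimize $\|u-h\|_n$ over $\{h\in V:\|h\|_\infty\le t\}$. Let $\xi_V$ be the orthogonal projection of $\xi$ onto $\{(g(x_i))_i:g\in V\}$, and put $\Phi(b)=\|b+\xi_V\|_n^2+\|\xi_V\|_n^2$. Then $b'=b+v-h$ satisfies
\[
\Phi(b')\le(1+2/J)\,\Phi(b).
\]
\end{lemma}
\begin{proof}
The vector $b'-b$ is orthogonal to $\xi-\xi_V$. Hence
\[
\Phi(b')-\Phi(b)=\|w-h\|_n^2-\|w-v\|_n^2=\|u-h\|_n^2-\|u-v\|_n^2+2\langle w-u,v-h\rangle_n.
\]
Since $v$ is feasible, $\|u-h\|_n\le\|u-v\|_n$. Moreover $\|v-h\|_\infty\le2t$, and
\[
|w_i-u_i|\le(|b_i|-Jt)_+\le b_i^2/(4Jt).
\]
So $\Phi(b')-\Phi(b)\le\|b\|_n^2/J\le2\Phi(b)/J$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:upper}.}
\emph{Privacy.} A record of the first sample affects the output only through $S$, which is $\eps$-private by Lemma~\ref{lem:loc}. Given $S$, $V$ and the earlier outputs, a record of the second sample affects only one input record in each round of Step 3. The $J$ rounds are therefore $\eps$-private by composition.

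\emph{A good event.} By Lemmas~\ref{lem:rkhs}, \ref{lem:loc} and~\ref{lem:split}, w.h.p.\ $S$ is admissible, the model is regular with $\sup_\X\N_V\lesssim\ell^2\nu^\alpha$, and for $s\le1$ the function $v$ of Lemma~\ref{lem:split} exists. Condition on such an outcome, which is independent of the second sample. W.h.p.\ that sample satisfies Lemma~\ref{lem:conc}(i). W.h.p.\ it also satisfies $\max_i|\xi_i|\le\ell^2$, because Assumption~\ref{a4} gives $\E e^{|\xi|/(2L)}\lesssim1$.

In every round $\|\cdot\|_U=\|\cdot\|_X$. We have $\|g\|_+^2\le3\|g\|_X^2$ on $V$ and $\operatorname{Var}G(x)\le2\N_V(x)$. Hence $\E\|G\|_+^2\lesssim m$ and
\[
\E\|G\|_\infty\le\Big(4\ln(2|\G|)\sup\N_V\Big)^{1/2}\le C\ell^{3/2}\nu^{\alpha/2}\le W.
\]
Also $1\le W^2\le n\eps_0/16$ by \eqref{eq:par}. These conditions do not involve the responses, so Theorem~\ref{thm:env} applies in each round, conditionally on the past.

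Write the output of round $j$ as $h_j+z_j$, where $h_j$ is the constrained minimizer. The noise scale is $\omega_j=32KJt_jW/(n\eps)$, and \eqref{eq:par} gives $\ell\omega_jW\lesssim t_j/\ell$. Moreover $t_J=\ell^2$: for $s>1$ we have $\tau=\ell^2$, and for $s\le1$ we have $2^{J-1}\ge\sqrt n\ge\nu^{\alpha/2}$. Outside an event of total probability at most $n^{-4}$, we therefore have all of the above and
\begin{equation}\label{eq:z}
\|z_j\|_\infty\le t_j/2\ \text{ for all }j,\qquad
\|z_j\|_+^2\lesssim\frac{\ell^{12}m\nu^\alpha}{(n\eps)^2}\le\nu^{-s}\ \text{ whenever }t_j=\ell^2.
\end{equation}
We work on this event and treat two cases.

\paragraph{The $s\le1$ case.}
Put $v_0=v$ and $b_0=\tilde y-v-\xi\in\R^n$. Since $|v(x_i)+\xi_i|\le2\tau$ and truncation is $1$-Lipschitz,
\[
|b_{0,i}|\le\min\big(|f^*(x_i)-v(x_i)|,\,4\tau\big).
\]
Apply (A6) to the squares of the right-hand side. With \eqref{eq:par}, we get w.h.p.
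\[
\|b_0\|_n^2\lesssim\nu^{-s}+\tau^2\ell/n\lesssim\nu^{-s}.
\]
For $j\ge1$, define $v_j=-z_j$ and $b_j=b_{j-1}+v_{j-1}-h_j$. By induction and \eqref{eq:z},
\[
\tilde y-\hat f_j=v_j+b_j+\xi\ \text{ at the sample points }(j\le J),\qquad\|v_j\|_\infty\le t_{j+1}\ \ (j<J).
\]
So Lemma~\ref{lem:iter} applies in every round, and $\Phi(b_J)\le e^2\Phi(b_0)$. Lemma~\ref{lem:conc}(i) gives $\|\xi_V\|_n\le\sqrt2\,\Xi(0)$. Therefore
\[
\|b_J\|_n^2\le2\Phi(b_J)\lesssim\nu^{-s}+\Xi(0)^2.
\]
The function $g=\hat f-v-z_J$ belongs to $V$ and equals $b_0-b_J$ at the sample points. Hence $\|g\|_{L^2}^2\le2\|b_0-b_J\|_n^2$. Together with Lemma~\ref{lem:split} and \eqref{eq:z}, this gives
\begin{equation}\label{eq:case1}
\|\hat f-f^*\|_{L^2}^2\lesssim\nu^{-s}+\Xi(0)^2.
\end{equation}

\paragraph{The $s>1$ case.}
Here all $t_j$ equal $\ell^2$. We take $f^*\in\HH$ with $\|f^*\|_\HH\le R$, so that $\tilde y=y$. We compare the rounds with iterated Tikhonov regularization. Put
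\[
\varphi_j=(I+\nu T)^{-j}f^*,\qquad g_j=\varphi_{j-1}-\varphi_j=\nu T\varphi_j,\qquad E_j=f^*-\varphi_j-\hat f_j.
\]
Then $E_0=0$, and $\varphi_j$ and $g_j$ have $\HH$-norm, hence supremum norm, at most $R$. Since $J\ge s/2$,
\[
\|\varphi_J\|_{L^2}\le R\sup_i\lambda_i^{s/2}(1+\nu\lambda_i)^{-J}\le R\nu^{-s/2}.
\]

In round $j$, the untruncated residual is $\varphi_{j-1}+\xi+E_{j-1}$, and $|\varphi_{j-1}(x_i)+\xi_i|\le Kt_j$. So the responses of this round are $u=\varphi_{j-1}+\xi+b$ with $|b_i|\le|E_{j-1}(x_i)|$. The function $g_j^S$ is feasible. With $w=h_j-g_j^S$, the first-order condition for $h_j$ gives
\[
\|w\|_X^2\le\langle u-g_j^S,w\rangle_n-\Omega(g_j^S,w),\qquad u-g_j^S=\varphi_j+\xi+b+(g_j-g_j^S).
\]
Let $g\in\HH$ be the least-norm function with $g^S=w$. Then
\[
\Omega(g_j^S,w)=\nu^{-1}\langle g_j,g\rangle_\HH=\langle\varphi_j,g\rangle_{L^2}.
\]
By \eqref{eq:round}, this differs from $\langle\varphi_j,w\rangle_{L^2}$ by at most $R\varrho\|g\|_\HH\le Rn^{-3}\|w\|_X$. It follows that
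\[
\|w\|_X\le\|E_{j-1}\|_n+\sqrt2\,\Xi(\varphi_j)+2Rn^{-3}.
\]
Since $E_j=E_{j-1}+(g_j-g_j^S)-w-z_j$, the bound \eqref{eq:z} gives $\|E_j\|_+\lesssim\|E_{j-1}\|_++\Xi(\varphi_j)+\nu^{-s/2}$. The number of rounds is a constant, so
\begin{equation}\label{eq:case2}
\|\hat f-f^*\|_{L^2}^2\lesssim\nu^{-s}+\sum_{j\le J}\Xi(\varphi_j)^2.
\end{equation}

\paragraph{Conclusion.}
The bounds \eqref{eq:case1} and \eqref{eq:case2} fail with probability at most $2n^{-4}$. Lemma~\ref{lem:conc}(ii) and \eqref{eq:par} now give the deviation bound. Integrating the tail in Lemma~\ref{lem:conc}(ii) shows that the good event contributes $\lesssim\nu^{-s}$ to the expected error. We always have $\|\hat f\|_\infty\le\sum_j(t_j+2\omega_jW)\lesssim\ell^3\sqrt n$, so the bad event contributes $\lesssim\ell^6n^{-3}\le\nu^{-s}$. \qed

\subsection{Lower bound}

We use noise $\xi\sim N(0,\bar\sigma^2)$ with $\bar\sigma=\min(\sigma,L)$, which satisfies Assumption~\ref{a4}. Let $P,P'$ be the output laws of an $(\eps,\delta)$-private algorithm on neighbouring data sets, with densities $p,p'$. Then
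\[
|p-p'|\le(e^\eps-1)p'+(p-e^\eps p')_++(p'-e^\eps p)_+,
\]
and each of the last two terms integrates to at most $\delta$. For $\eps\le1$ and bounded $F$, this gives
\begin{equation}\label{eq:dp}
|\E_PF-\E_{P'}F|\le2\eps\,\E_{P'}|F|+2\delta\sup|F|.
\end{equation}

\begin{lemma}\label{lem:score}
In the setting of Theorem~\ref{thm:lower}, let Assumption~\ref{a1} hold and let $m\ge1$ be any integer. If $e_{m+1},\dots,e_{2m}$ vanish outside a set of $\mu$-measure $p$, then
\[
\mathcal R^*\gtrsim\min\Big\{m^{-s\beta},\ \max\Big(\frac mn,\frac{m^2}{p\,n^2\eps^2}\Big)\Big\}.
\]
\end{lemma}
\begin{proof}
Let $\phi=(e_{m+1},\dots,e_{2m})$ and $f_\theta=\theta\cdot\phi$ for $\theta\in[-a,a]^m$, where $ma^2=c_0m^{-s\beta}$. Choose the constant $c_0$ so small that $\|f_\theta\|_{[\HH]^s}\le R$ and $a\le\bar\sigma/16$. Give the coordinates of $\theta$ independent priors with density $a^{-1}\cos^2(\pi u/(2a))$, whose Fisher information is $\pi^2/a^2$. Let $\hat\theta_i=[\langle\hat f,e_{m+i}\rangle_{L^2}]_a$. The worst-case risk of $\hat f$ is at least $\mathcal R=\E|\hat\theta-\theta|^2$.

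Put $F_i=\bar\sigma^{-2}\xi_i\,(\hat\theta-\theta)\cdot\phi(x_i)$. The prior density $\varpi$ vanishes on the boundary of the cube, so integration by parts in $\theta$ gives
\[
m=\sum_{i=1}^n\E F_i+\E\big[(\hat\theta-\theta)\cdot\nabla\ln\varpi(\theta)\big]\le\sum_{i=1}^n\E F_i+\frac{\pi\sqrt{m\mathcal R}}a.
\]
If $\mathcal R\ge ma^2/(4\pi^2)$, we are done. Otherwise $\sum_i\E F_i\ge m/2$, and we bound this sum in two ways.

First, Cauchy--Schwarz gives $\sum_i\E F_i\le\sqrt{nm\mathcal R}/\bar\sigma$. Hence $\mathcal R\gtrsim m/n$.

Second, define $F_i'$ like $F_i$, but with $\hat\theta$ computed after replacing the $i$th record by an independent copy given $\theta$. Then $\E F_i'=0$. Also $\E|F_i'|\le\sqrt{p\mathcal R}/\bar\sigma$, because $\|c\cdot\phi\|_{L^1(\mu)}\le\sqrt p\,|c|$. Whatever the output, $|F_i|$ and $|F_i'|$ are at most $2a\sqrt m\,|\xi_i||\phi(x_i)|/\bar\sigma^2$, which has mean at most $2am/\bar\sigma\le m/8$. Apply \eqref{eq:dp} conditionally on $\theta$ and both data sets, and sum over $i$:
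\[
\frac m2\le\frac{2n\eps\sqrt{p\mathcal R}}{\bar\sigma}+\frac{n\delta m}4.
\]
Since $n\delta\le1$, we get $\mathcal R\gtrsim m^2/(pn^2\eps^2)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
For (i), apply Lemma~\ref{lem:score} with $p=1$, first for $m=\lceil n^{1/(s\beta+1)}\rceil$ and then for $m=\lceil(n\eps)^{2/(s\beta+2)}\rceil$. This gives the first two terms of $\psi_{1/\beta}$, and the third is at most the second.

For (ii), let $\mu$ be uniform on $[0,1]$. Partition $[0,1)$ into consecutive intervals $I_i=[a_i,a_i+p_i)$ with $p_i=p_1i^{-\alpha\beta}$, which is possible because $\alpha\beta>1$. Put
\[
e_i(x)=\sqrt{\frac2{p_i}}\,\sin\frac{\pi(x-a_i)}{p_i}\,\one_{I_i}(x),\qquad\lambda_i=\frac{p_1}2i^{-\beta},\qquad k(x,x')=\sum_i\lambda_ie_i(x)e_i(x').
\]
The $e_i$ are orthonormal, so Assumption~\ref{a1} holds. On $I_i$ we have $k(x,x)\le2\lambda_i/p_i\le1$ and $\N_\nu(x)\le2(\lambda_i\nu)^\alpha/p_i\lesssim\nu^\alpha$, so Assumption~\ref{a2} holds. The bump $\lambda_i^{1/2}e_i$ has width $p_i$ and height of order $p_i^{(1-\alpha)/(2\alpha)}$. These bumps are therefore uniformly H\"older with exponent $\gamma=\min\{1,(1-\alpha)/(2\alpha)\}$. At most two terms of $\|k_x-k_{x'}\|_\HH^2=\sum_i\lambda_i(e_i(x)-e_i(x'))^2$ are nonzero, so \eqref{eq:holder} holds.

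The first term of $\psi_\alpha$ comes from (i). Lemma~\ref{lem:score} applies with $p\le m^{1-\alpha\beta}$, and $m=\lceil(n\eps)^{2/(s\beta+\alpha\beta+1)}\rceil$ gives the second term.

For the third term, let $i$ be the least index with $p_i\le1/(6n\eps)$, so that $i\lesssim(n\eps)^{1/(\alpha\beta)}$. Compare the regression functions $f_0=0$ and $f_1=R\lambda_i^{s/2}e_i$. A record drawn under $f_0$ and one drawn under $f_1$ can be coupled to agree unless $x\in I_i$. Switch the laws of the records one at a time. Privacy bounds the total variation between outputs on neighbouring data sets by $e^\eps-1+\delta\le3\eps$, so each switch moves the output law by at most $3\eps p_i$. The two output laws are thus within $1/2$ in total variation. Every output satisfies $\|\hat f-f_0\|_{L^2}^2+\|\hat f-f_1\|_{L^2}^2\ge\|f_1\|_{L^2}^2/2$. Hence
\[
\mathcal R^*\ge\tfrac18R^2\lambda_i^s\gtrsim(n\eps)^{-s/\alpha}.
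\]
This completes the proof. \qed

\appendix
\section*{Appendix. Auxiliary results}

For a compact subset $H$ of a Euclidean space with standard Gaussian vector $G$, the Gaussian width is $w(H)=\E\sup_{h\in H}\langle G,h\rangle$.
\begin{itemize}
\item[(A1)] The width does not increase under a $1$-Lipschitz map between Euclidean spaces. This is the Sudakov--Fernique inequality \citep[Theorem 7.2.11]{ver}.
\item[(A2)] $\E\exp\sup_{h\in H}(\langle G,h\rangle-|h|^2/2)\le e^{w(H)}$ \citep{vitale}. Equivalently, for $\omega>0$,
\[
\int\sup_{h\in H}e^{-|f-h|^2/(2\omega^2)}df\le e^{w(H)/\omega}\int e^{-|f|^2/(2\omega^2)}df.
\]
\item[(A3)] For $p\ge q$, the least singular value of a $p\times q$ standard Gaussian matrix is at least $\sqrt p-\sqrt q-u$ with probability at least $1-e^{-u^2/2}$ \citep[Theorem II.13]{ds}.
\item[(A4)] For summable $a_i\ge0$ and independent standard normal $\zeta_i$, we have $\sum_ia_i\zeta_i^2\le2\sum_ia_i+3u\max_ia_i$ with probability at least $1-e^{-u}$. This follows from \citet[Lemma 1]{lm}.
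\item[(A5)] For i.i.d.\ positive semidefinite $p\times p$ matrices $Y_i$ with mean $I$ and norm at most $B$, we have $\|\frac1n\sum_iY_i-I\|\le\frac12$ with probability at least $1-2pe^{-n/(10B)}$ \citep[Theorem 1.1]{tropp}.
\item[(A6)] For i.i.d.\ $Y_i\in[0,B]$, Bernstein's inequality gives $\frac1n\sum_iY_i\le2\E Y_1+2Bu/n$ with probability at least $1-e^{-u}$.
\item[(A7)] Let $Y_i$ be i.i.d.\ in a separable Hilbert space, with $\E\|Y_1\|^p\le\frac12p!\,v^2B^{p-2}$ for all integers $p\ge2$. Then $\|\frac1n\sum_iY_i-\E Y_1\|\le C\ln(2/\eta)(B/n+v/\sqrt n)$ with probability at least $1-\eta$, where $C$ is absolute (\citealp[Proposition 2]{cdv}; \citealp[Theorem 26]{fs}).
\end{itemize}

\end{document}
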